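\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\nb}{\bar n}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\epsilon}

\begin{document}

\noindent{\Large\bf An Arrhenius Law for the Damped Oscillator\\[2mm]
with Arbitrary Hamiltonian in the Lindblad Theory}

\vspace{12mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\em Abstract.} The relaxation of a linearly damped
oscillator is studied for an arbitrary Hamiltonian, which may be
nonlinear and time dependent. We prove that the longest time for which
two states confined to about $E$ quanta can remain distinguishable
lies between $\kappa^{-1}\exp[cE/(\nb+1)]$ and
$\kappa^{-1}\exp[CE/(\nb+1)]$, where $\kappa$ is the damping rate and
$\nb$ the occupation number of the bath. The constants depend neither
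on the Hamiltonian nor on the temperature, so the law holds from zero
temperature up to the classical regime. For a coherently driven
oscillator with any number-conserving anharmonicity we deduce
exponential relaxation at a rate independent of the anharmonicity. The
exponent of this rate is optimal up to a constant factor.}

\section{Introduction}

The damped oscillator is the basic model of the Lindblad theory of
open systems \cite{L,SS}. For a quadratic Hamiltonian and environment
operators linear in $q$ and $p$, Isar \cite{I} obtained its moments,
density matrix and Wigner function explicitly. These solutions show
that the initial state is forgotten on a time scale set by the
friction. Spectral gaps and entropy decay for such Gaussian models
have since been analysed in detail \cite{CM,FPSU,LWW}. A nonlinear
Hamiltonian changes the picture, since it can produce long-lived
metastable states \cite{DW}. Their lifetimes have been calculated for
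particular models by semiclassical and path integral methods
\cite{MD,Dy,Ca}. There are also rigorous results for particular
generators, such as the slow decay of a dissipative cat qubit
\cite{LR} and the stability of Gaussian steady states under weak Kerr
terms \cite{K}. Relaxation under an arbitrary Hamiltonian has been
studied in finite dimension \cite{DM,WMT}. The closest work is that of
Wolff, Malz and Trivedi \cite{WMT}, who characterize the
finite-dimensional dissipators that are contractive for every
Hamiltonian. Their general rates decrease very rapidly with the
dimension, and they pose the optimal rates as an open problem.

In this paper we keep the general dissipator of \cite{I} and remove
the restriction on the Hamiltonian. We determine the logarithm of the
longest possible relaxation time, up to a constant factor, as a
function of both the energy and the temperature. It is of the order of
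the available energy $\hbar\omega E$ divided by the noise energy
$\hbar\omega(\nb+1)$. Hence no nonlinearity or driving protocol can
improve on the Arrhenius law. In particular, this gives the order of
the exponent in the problem of \cite{WMT} for the oscillator
dissipator. Explicit solutions are no longer available, so we work
with functions of the spectrum of the difference of two density
operators, from whose evolution the Hamiltonian drops out.

The paper is organized as follows. In Sec.~2 we introduce the master
equation, state the main results and derive two dissipation
inequalities. In Sec.~3 they are used to bound the relaxation time at
low and at high temperatures. In Sec.~4 we obtain exponential
relaxation for driven nonlinear oscillators and construct an
oscillator which attains the bound. Sec.~5 contains the conclusions.

\section{Master equation for the damped oscillator with arbitrary
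Hamiltonian}

The dissipator of \cite{I} is determined by a friction constant
$\lambda>0$ and by diffusion coefficients satisfying
$D_{pp},D_{qq}>0$ and $D_{pp}D_{qq}-D_{pq}^2\ge\hbar^2\lambda^2/4$. A
linear canonical transformation makes the diffusion matrix a multiple
of the identity and leaves $\lambda$ unchanged. Since the Hamiltonian
is arbitrary, nothing is lost by using the new variables. With
$\hbar=1$ and $N=a^\dagger a$, the master equation becomes
\begin{equation}\label{me}
\frac{d\rho}{dt}=\cL\rho=-i[H(t),\rho]+\cD\rho,\qquad
\cD=\kappa\nu\,\cD_a+\kappa\nb\,\cD_{a^\dagger},
\end{equation}
where $\cD_V\rho=V\rho V^\dagger-\frac12\{V^\dagger V,\rho\}$ and
\[
\kappa=2\lambda,\qquad
\nb=\frac{\sqrt{D_{pp}D_{qq}-D_{pq}^2}}{\lambda}-\frac12\ge0,\qquad
\nu=\nb+1 .
\]

We fix $0<\theta\le1/2$ and say that a state is {\em confined at level}
$E\ge0$ if
\begin{equation}\label{conf}
\Tr\rho W\le e^{\theta E/\nu},\qquad W=e^{\theta N/\nu}.
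\end{equation}
Its mean number of quanta is then at most $E$, and beyond $E$ its
number distribution decays on the thermal scale $\nu$. Throughout, $C$
and $c$ are positive constants which depend only on $\theta$ and may
change from line to line. The trace, Hilbert--Schmidt and operator
norms are $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$.

We write $H=H_0+H_1$. Here $H_0(t)$ is any Hamiltonian with a strongly
continuous unitary propagator $U_t$. The term $H_1(t)$, which may be
zero, is symmetric and measurable, with $H_1(t)(N+1)^{-1}$ uniformly
bounded. A {\em solution} of (\ref{me}) is a continuous family of
states, with $\Tr\rho(t)W$ locally bounded, such that
\begin{equation}\label{mild}
U_t^\dagger\rho(t)U_t=\rho(0)+\int_0^tU_r^\dagger
\big(-i[H_1(r),\rho(r)]+\cD\rho(r)\big)U_r\,dr .
\end{equation}
The integrand is locally bounded in trace norm. Our main results are
the following.

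\medskip\noindent
1) {\em For every $\nb\ge0$ and every Hamiltonian, two solutions which
are confined at level $E$ for $0\le t\le T$ satisfy}
\begin{equation}\label{main}
\|\rho(T)-\sigma(T)\|_1\le C\,e^{\theta E/2\nu}\,(\kappa T)^{-c}.
\end{equation}

\noindent
2) {\em Let $T_*(E,\nb)$ be the supremum of the times $T$ for which
some Hamiltonian has two such solutions with
$\|\rho(T)-\sigma(T)\|_1\ge1$. Then, for all $\nb\ge0$ and
$E\ge C\nu$,}
\begin{equation}\label{law}
\frac{E}{125(\nb+1)}\le\ln(\kappa T_*)\le\frac{CE}{\nb+1}.
\end{equation}

\medskip
The upper bound in (\ref{law}) follows from (\ref{main}). The lower
bound is obtained in Sec.~4.3 with a time-independent Hamiltonian.

To prepare the proof of (\ref{main}), put $s=\theta/2\nu$ and
$\Delta=\frac12e^{-sE}(\rho-\sigma)$. For $V=\min(e^{sN},R)$, the polar
decomposition of $\rho-\sigma$ and the Schwarz inequality give
\[
\Tr V|\rho-\sigma|\le\|V\rho\|_1+\|V\sigma\|_1
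\le(\Tr V^2\rho)^{1/2}+(\Tr V^2\sigma)^{1/2}\le2e^{sE}.
\]
Letting $R\to\infty$, we have at all times
\begin{equation}\label{tail}
\Tr e^{sN}|\Delta|\le1,\qquad\text{and hence}\qquad
|\Delta|\le e^{-sN}.
\end{equation}
Let $\Delta_\pm$ be the positive and negative parts of $\Delta$, and
let $m=\Tr\Delta_+=\Tr\Delta_-\le1/2$. We have to show that
\begin{equation}\label{goal}
m(T)\le C\ep^{\,c},\qquad \ep=e^{-L}=\frac1{\kappa T}.
\end{equation}
We may assume that $L$ exceeds any given constant depending on
$\theta$.

Let $e_j$ be a complete eigenbasis of $\Delta(t)$, with eigenvalues
$x_j$, and define
\[
A_{kj}=|\langle e_k|a|e_j\rangle|^2,\qquad
w_{kj}=\kappa\nu A_{kj}+\kappa\nb A_{jk}.
\]
Only elements with $x_j\ne0$ or $x_k\ne0$ will occur, and these are
well defined by (\ref{tail}). Consider a convex, unitarily invariant
functional $\Psi$ which is Lipschitz in trace norm. Suppose that
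$X=\sum y_j|e_j\rangle\langle e_j|$ is a subgradient of $\Psi$ at
$\Delta(t)$, that is, $\Psi(Y)\ge\Psi(\Delta(t))+\Tr X(Y-\Delta(t))$
for all Hermitian $Y$. By (\ref{mild}), both
$U_t^\dagger\Delta U_t$ and $\Psi(\Delta)$ are Lipschitz and almost
everywhere differentiable. At such a time the two sides of the
subgradient inequality, taken along the trajectory in the interaction
picture, touch and have equal derivatives. Since
$\Tr X[H_1,\Delta]=0$, we find
\begin{equation}\label{der}
\frac{d}{dt}\Psi(\Delta)=\Tr X\cD\Delta
=\sum_{j,k}w_{kj}\,x_j\,(y_k-y_j).
\end{equation}
The sum converges absolutely, and the Hamiltonian has disappeared. For
$\Psi=\|\cdot\|_1$ and $y_j=\operatorname{sgn}x_j$ every term is
nonpositive. Thus $m(t)$ is nonincreasing, and it suffices to prove
(\ref{goal}) at some time $t\le T$.

For $\delta>0$ we introduce
\[
f(x)=\operatorname{sgn}(x)\ln(1+|x|/\delta),\qquad
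g(x)=|x|-\delta|f(x)|.
\]
Then $g'(x)=x/(\delta+|x|)$, $g''=\delta f'^{\,2}$ and
$0\le\Tr g(\Delta)\le1$. By Klein's inequality, (\ref{der}) applies to
$\Psi=\Tr g$ with $y_j=g'(x_j)$. We estimate it in two ways.

a) If $x_j>0$, then $1-y_k\ge\delta/(\delta+\max(x_k,0))$ for every
$k$, so that
\[
x_j(y_j-y_k)\ge\frac{\delta x_j}{\delta+\max(x_k,0)}
-\frac{\delta x_j}{\delta+x_j}.
\]
The case $x_j<0$ is symmetric. We sum, and discard the nonnegative
contribution of $a^\dagger$ to the first term. With
$\beta_\pm=\Tr[(\delta+\Delta_\pm)^{-1}a\Delta_\pm a^\dagger]$ this gives
\begin{equation}\label{ia}
-\frac{d}{dt}\Tr g(\Delta)\ge\kappa\delta\Big\{\nu(\beta_++\beta_-)
-\Tr\frac{|\Delta|}{\delta+|\Delta|}\big[\nu N+\nb(N+1)\big]\Big\}.
\end{equation}

b) Write $w_{kj}=\kappa\nb(A_{kj}+A_{jk})+\kappa A_{kj}$. For the
symmetric part, the Schwarz inequality and $g''=\delta f'^{\,2}$ give
\[
(x_j-x_k)(y_j-y_k)\ge\delta\,[f(x_j)-f(x_k)]^2 .
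\]
For the other part put $h=xg'-g$, so that $h'=xg''$ and
$0\le h\le\delta|f|$. Then $x_j(y_j-y_k)\ge h(x_j)-h(x_k)$, and
$[a,a^\dagger]=1$ gives
$\sum A_{kj}[h(x_j)-h(x_k)]=-\Tr h(\Delta)$. Therefore, with
$\Lambda=f(\Delta)$,
\begin{equation}\label{ib}
-\frac{d}{dt}\Tr g(\Delta)\ge\kappa\delta
\big(\nb\,\|[a,\Lambda]\|_2^2-\Tr|\Lambda|\big).
\end{equation}

\section{Upper bound on the relaxation time}

In both temperature ranges we select a time at which the dissipation
is small. We then show that the orthogonality of $\Delta_+$ and
$\Delta_-$ forces $m$ to be small at that time. We use the Weyl
operators $D(z)=\exp(za^\dagger-z^*a)$, and all integrals over $z$ are
taken with the measure $d^2z/\pi$.

\subsection{Low temperatures}

Let $\nb\le1$, so that $\theta/4\le s\le\theta/2$, and choose
$\delta=\ep$. By (\ref{tail}), the last trace in (\ref{ia}) is at most
$\sum_n(3n+1)\min(1,e^{L-sn})\le CL^2$. Integrating (\ref{ia}) over
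$[0,T]$ and using $\kappa\ep T=1$, we find a time at which
\begin{equation}\label{beta}
\beta_++\beta_-\le CL^2 .
\end{equation}
We work at this time. Let $S$ be either of $\Delta_\pm$, and let $\Pi$
be the projector onto its kernel. We shall show that $e^{za}$ nearly
preserves the support of $S$.

Let $P$ project onto the levels $N<d=\lceil2L/s\rceil$, and put
$Q=1-P$. For large $L$, (\ref{tail}) gives $\Tr Q(N+1)S\le\ep$. Define
$R=PSP+\ep$. From $S\le2PSP+2QSQ$ we get $S+\ep\le3R$, and so
$R^{-1}\le3(S+\ep)^{-1}$. The range of $P$ is invariant under $a$ and
$R$, and on it
\[
B=R^{-1/2}aR^{1/2}
\]
is a nilpotent matrix. Using $PSP\le2S+2QSQ$, we obtain
\begin{equation}\label{hs}
\|B\|_2^2=\Tr R^{-1}a(PSP+\ep P)a^\dagger\le6\beta_\pm+2+d^2\le CL^2 .
\end{equation}

We now use the inequality $\|B^k\|\le\|B\|_2^k/\sqrt{k!}$ for nilpotent
matrices, due to Gil' \cite{G}. Its proof is short. In an orthonormal
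basis in which $B$ is strictly upper triangular, put
$v_i=\sum_j|B_{ij}|^2$. Then
$|(B\psi)_i|^2\le v_i\sum_{j>i}|\psi_j|^2$, and iteration gives
\[
\|B^k\psi\|^2\le\sum_{i_1<\dots<i_k}v_{i_1}\cdots v_{i_k}\|\psi\|^2
\le\frac{\|B\|_2^{2k}}{k!}\|\psi\|^2 .
\]
It follows that
\begin{equation}\label{exp}
\|e^{zB}\|\le\sum_k\frac{(|z|\,\|B\|_2)^k}{(k!)^{3/2}}
\le\exp\Big[\frac32(|z|\,\|B\|_2)^{2/3}\Big].
\end{equation}

For $0<x<1$, a comparison of coherent state expectation values shows
that $e^{za}x^Ne^{z^*a^\dagger}$ equals $\exp[x|z|^2/(1-x)]$ times a
displaced copy of $x^N$. Taking $x=e^{-s/2}$, we get
$\|e^{za}e^{-sN/4}\|\le e^{|z|^2/s}$. By this, (\ref{hs}) and
(\ref{exp}), there is $\xi>0$, depending only on $\theta$, such that
\[
\|e^{zB}\|\le e^{L/8},\qquad\|e^{za}e^{-sN/4}\|\le e^{L/16}
\qquad\text{for }|z|^2\le\xi L .
\]
For such $z$ put $Y(z)=e^{za}\sqrt S$. Then $\|Y(z)\|_2\le e^{L/16}$,
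and
\[
Y(z)=R^{1/2}e^{zB}R^{-1/2}P\sqrt S+e^{za}Q\sqrt S .
\]
Here $\|R^{-1/2}P\sqrt S\|\le1$ and
$\|e^{sN/4}Q\sqrt S\|\le e^{-sd/4}\le e^{-L/2}$. Since
$\Pi P\sqrt S=-\Pi Q\sqrt S$, we also have
$\|\Pi R^{1/2}\|^2=\|\Pi R\Pi\|\le2\ep$. Consequently
\begin{equation}\label{leak}
\|\Pi Y(z)\|\le\sqrt{2\ep}\,e^{L/8}+e^{L/16-L/2}\le3e^{-3L/8}.
\end{equation}

We apply this to both signs. Normal ordering gives
\[
\sqrt{\Delta_-}\,D(z)\sqrt{\Delta_+}
=e^{-|z|^2/2}\,Y_-(z^*)^\dagger\,Y_+(-z^*).
\]
Insert $1=\Pi_++(1-\Pi_+)$ between the two factors. The supports of
$\Delta_\pm$ are orthogonal, so $1-\Pi_+\le\Pi_-$, and (\ref{leak})
yields
\[
\|\sqrt{\Delta_-}\,D(z)\sqrt{\Delta_+}\|_2\le6e^{-5L/16}
\qquad\text{for }|z|^2\le\xi L .
\]
For the remaining $z$, (\ref{tail}) bounds the square of this norm by
the overlap of two thermal operators,
\[
\Tr\big[e^{-sN}D(z)e^{-sN}D(z)^\dagger\big]
=\frac{e^{-|z|^2\tanh(s/2)}}{1-e^{-2s}} .
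\]
Finally, the completeness relation $\int D(z)XD(z)^\dagger=\Tr X$ gives
\[
m^2=\int\|\sqrt{\Delta_-}\,D(z)\sqrt{\Delta_+}\|_2^2
\le36\,\xi L\,e^{-5L/8}+\frac{e^{-\xi L\tanh(s/2)}}{(1-e^{-s})^2}.
\]
This proves (\ref{goal}) for $\nb\le1$.

\subsection{High temperatures}

Let $\nb\ge1$. The preceding constants deteriorate as $s\to0$, so a
different argument is needed. The quantity $\|[a,\Lambda]\|_2^2$ is the
Dirichlet integral of the Wigner transform of $\Lambda$, and in the
plane this integral is scale invariant. We show that, if $m$ is not
small, $\Lambda$ takes large values of both signs on many scales, and
that each scale contributes to the integral. The logarithmic test
function is in the spirit of Moser \cite{Mo}. For classical
drift-independent estimates special to two dimensions, see \cite{SSSZ}.

\medskip\noindent{\em Choice of the time.}
Take $\delta=\ep/\nu$. By Ky Fan's principle and (\ref{tail}), the
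eigenvalues of $|\Delta|$ beyond the largest $k$ have sum at most
$e^{-sk}$. The same holds for $\Delta_\pm$. Choose
$k=\lceil L/s\rceil\ge\nu$. Concavity of the logarithm gives
\[
\Tr|\Lambda|\le k\ln\Big(1+\frac1{k\delta}\Big)+\frac{e^{-sk}}{\delta}
\le k(L+1)+\nu\le C\nu L^2 .
\]
Since $\nb/\nu\ge1/2$, integration of (\ref{ib}) shows that the time
average of $\|[a,\Lambda]\|_2^2$ is at most $CL^2$. The loss
$\zeta(t)=m(t-1/\kappa)-m(t)$ is nonnegative and satisfies
$\int_{1/\kappa}^T\zeta\,dt\le1/\kappa=\ep T$. Hence there is a time
$t_1\in[1/\kappa,T]$ at which
\begin{equation}\label{good}
\|[a,\Lambda]\|_2\le CL,\qquad\zeta\le C\ep .
\end{equation}

\noindent{\em Spreading of the eigenvalues.}
We adapt to $\Delta$ the partial sum method of De Palma, Trevisan and
Giovannetti \cite{DTG}. Let $p_0\ge p_1\ge\dots\ge0$ be the largest
eigenvalues of $\Delta_+$, and let
\[
\Sigma_k=\sum_{j<k}p_j=\max_{\operatorname{rank}P\le k}\Tr P\Delta .
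\]
We claim that, for $k\ge1$ and almost all $t$,
\begin{equation}\label{sub}
\frac{d\Sigma_k}{dt}\le(\mathcal G\Sigma)_k\equiv
\kappa k\big[\nu(\Sigma_{k+1}-\Sigma_k)-\nb(\Sigma_k-\Sigma_{k-1})\big].
\end{equation}
Apply (\ref{der}) with a maximizing projector $P$ as subgradient. If
$p_{k-1}=0$, we may take for $P$ the support of $\Delta_+$. The
derivative is then nonpositive and the right-hand side vanishes.
Otherwise $P$ has rank $k$. Put $\phi=\|(1-P)aP\|_2^2$. The commutation
relation gives $\|(1-P)a^\dagger P\|_2^2=\phi+k$. The eigenvalues of
$\Delta$ are at least $p_{k-1}$ inside $P$ and at most $p_k$ outside,
so
\[
\frac1\kappa\frac{d\Sigma_k}{dt}\le
p_k[\nu(\phi+k)+\nb\phi]-p_{k-1}[\nu\phi+\nb(\phi+k)]
\le k(\nu p_k-\nb p_{k-1}).
\]
This is (\ref{sub}).

The corresponding equality is solved by the cumulative Bose--Einstein
distribution. With $t_0=t_1-1/\kappa$, consider the solution
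\[
\bar\Sigma_k=m(t_0)\Big[1-\Big(\frac{n_t}{n_t+1}\Big)^k\Big]
\quad(k\ge1),\qquad n_t=\nb\big(1-e^{-\kappa(t-t_0)}\big),
\]
and $\bar\Sigma_0=0$. The function $ke^{\kappa t}$ is another solution.
For $\ep'>0$, the sequence
$u_k=\Sigma_k-\bar\Sigma_k-\ep'ke^{\kappa t}$ satisfies
$\dot u\le\mathcal Gu$ and $u_0=0$. It is nonpositive at $t_0$, and
negative at all times for $k\ge1/\ep'$. Since $(\mathcal Gu)_k\le0$ at
a maximum, $\max_ku_k$ cannot increase. Letting $\ep'\to0$ gives
$\Sigma_k\le\bar\Sigma_k$. Because $1/n_{t_1}\le4/\nu$, we obtain at
time $t_1$
\begin{equation}\label{spread}
\sum_{j\ge k}p_j\ge m\,e^{-4k/\nu}-\zeta .
\end{equation}

We may assume $m>0$. Put $k_0=\lceil\nu\ln(4/m)\rceil$, so that
$\nu\le k_0\le2\nu\ln(4/m)$, and consider the integers
\begin{equation}\label{range}
k_0\le k\le\nu L/12 .
\end{equation}
For large $L$, (\ref{good}) gives $\zeta\le e^{-5k/\nu}$. The sum in
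(\ref{spread}) is therefore at least $3e^{-5k/\nu}$. Its part with
$j\ge k'=\lceil10k/\theta\rceil$ is at most
$e^{-sk'}\le e^{-5k/\nu}$. Hence $k'p_k\ge2e^{-5k/\nu}$, and
\[
kp_k\ge\frac\theta6\,e^{-5k/\nu}.
\]

Let $\omega^+$ be the uniform mixture of the first $k$ eigenvectors of
$\Delta_+$. Then $\omega^+\le\Delta_+/(kp_k)$, so
$\Tr\omega^+e^{sN}\le(6/\theta)e^{5k/\nu}$. Moreover
$p_k/\delta\ge(\theta/6)e^{L-6k/\nu}$. The same reasoning applies to
$-\Delta$ and gives a state $\omega^-$. By Jensen's inequality and
(\ref{range}), for large $L$,
\begin{equation}\label{states}
\Tr(\omega^\pm)^2=\frac1k,\qquad
\Tr\omega^\pm N\le C_0k,\qquad
\pm\Tr\omega^\pm\Lambda\ge\frac L4,
\end{equation}
where $C_0=(2/\theta)[5+\ln(6/\theta)]$.

\medskip\noindent{\em Summation over scales.}
Put $k_l=4^lk_0$ for all integers $l$. Let $J\ge0$ be the number of
those $k_i$ which lie in the range (\ref{range}). For each of them let
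$X_i=\omega^+-\omega^-$. We use the characteristic functions
$\hat X(z)=\Tr XD(z)$, for which $\int|\hat X|^2=\|X\|_2^2$. Since
$[a,D(z)]=zD(z)$, we have
$\int|z|^2|\hat\Lambda|^2=\|[a,\Lambda]\|_2^2$. Thus (\ref{states}) and
the Schwarz inequality give
\begin{equation}\label{dual}
\frac{JL}2\le\Tr\Lambda\sum_iX_i\le\|[a,\Lambda]\|_2
\Big(\int\Big|\sum_i\frac{\hat X_i}{z}\Big|^2\Big)^{1/2}.
\end{equation}

Any state $\omega$ satisfies
\[
|\hat\omega(z)-1|\le\|(za^\dagger-z^*a)\sqrt\omega\|_2
\le2|z|(\Tr\omega N+1)^{1/2}.
\]
It follows that $|\hat X_i/z|\le4\sqrt{(C_0+1)k_i}$. We also have
$\|X_i\|_2\le2/\sqrt{k_i}$. The annulus $1/k_{l+1}<|z|^2\le1/k_l$ has
measure at most $1/k_l$. The $L^2$ norm of $\hat X_i/z$ on it is
therefore at most
\[
\min\Big(4\sqrt{(C_0+1)k_i/k_l},\ 2\sqrt{k_{l+1}/k_i}\Big)
\le4\sqrt{C_0+1}\;2^{-|i-l|}.
\]
Since $\sum_l(\sum_i2^{-|i-l|})^2\le9J$, the last factor in
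(\ref{dual}) is at most $12\sqrt{(C_0+1)J}$.

Together with (\ref{good}), this gives $JL\le CL\sqrt J$. Hence $J$ is
at most an integer $J_0$ depending only on $\theta$. By the definition
of $J$,
\[
\frac{\nu L}{12}<4^{J_0}k_0\le2\cdot4^{J_0}\nu\ln\frac4m .
\]
The factor $\nu$ cancels, and $m\le4\ep^{\,c}$. This completes the
proof of (\ref{main}).

\section{Driven nonlinear oscillators}

\subsection{Exponential relaxation}

Suppose that the evolution is given by completely positive, trace
preserving maps $\Phi_{t,r}$ obeying the composition law. Suppose also
that every state with $\Tr\rho W<\infty$ generates a solution, and that
for some $\gamma>0$
\begin{equation}\label{lyap}
\Tr(\Phi_{t,r}\rho)W\le e^{-\gamma(t-r)}\Tr\rho W+M,\qquad
M=e^{\theta E/\nu}.
\end{equation}
We show that then, for any two such states,
\begin{equation}\label{rate}
\begin{gathered}
\|\Phi_{t,0}(\rho-\sigma)\|_1\le
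C\Big[1+\frac{\Tr(\rho+\sigma)W}{M}\Big]e^{-\Gamma t},\\
\Gamma=c\min\big(\gamma,\kappa e^{-CE/\nu}\big).
\end{gathered}
\end{equation}
The argument is an operator version of the proof of Harris' theorem by
Hairer and Mattingly \cite{HM}.

Put $G=[1+W/(100M)]^{1/2}$ and $\|X\|_*=\|GXG\|_1\ge\|X\|_1$. If
$X=\rho-\sigma$ with $\rho,\sigma\ge0$, then
$\|X\|_*\le\Tr G^2(\rho+\sigma)$. Equality holds when $G\rho G$ and
$G\sigma G$ are the positive and negative parts of $GXG$. For traceless
$X$ we take this decomposition and rescale so that $\rho$ and $\sigma$
are states. Then $\|X\|_*=2+w/100$, with $w=\Tr(\rho+\sigma)W/M$.

Choose $T=C\max(\gamma^{-1},\kappa^{-1}e^{CE/\nu})$ so that
$e^{-\gamma T}\le1/4$, and so that (\ref{main}) gives a distance at
most $1/2$ for solutions with $\Tr\rho(t)W\le9M$. Primes denote
quantities after any time interval of length $T$. By (\ref{lyap}),
$w'\le w/4+2$. There are two cases.

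a) If $w\ge8$, then $\|X'\|_*\le2+w/200\le\frac{51}{52}\|X\|_*$.

b) If $w<8$, both solutions have moments at most $9M$ throughout the
interval. Hence $\|X'\|_1\le1/2$, and also $w'\le4$. Since
$(G-1)^2\le W/(100M)$, we have $\|(G-1)\sqrt{\rho'}\|_2\le1/5$. Thus
$\|G\rho'G-\rho'\|_1\le0.44$, and likewise for $\sigma'$. It follows
that $\|X'\|_*\le1.38\le\frac{51}{52}\|X\|_*$.

Iteration proves (\ref{rate}). For a time-independent Hamiltonian,
(\ref{lyap}) and (\ref{rate}) show that $\Phi_{t,0}\rho$ is Cauchy as
$t\to\infty$. Its limit is a steady state confined at level $E$. By
density this state attracts every initial state, so it is the only
steady state.

\subsection{Confinement by friction}

We verify these assumptions for the Hamiltonians
\begin{equation}\label{ham}
H=\Omega(N,t)+a^\dagger\varphi(N,t)+\varphi^*(N,t)a
+\frac12\big[\mu(t)a^{\dagger2}+\mu^*(t)a^2\big].
\end{equation}
The coefficients are piecewise continuous in time, and the real
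function $\Omega$ is otherwise arbitrary. We assume $|\varphi|\le F$
and $|\mu|\le(1-\eta)\lambda$, with $0<\eta\le1$. This class contains
the driven Kerr oscillator of \cite{DW}, for any detuning and
nonlinearity.

Take $\theta=\eta/2$ and $u=\theta/\nu$, so that $W=e^{uN}$. We compute
the quadratic form $W^{-1/2}(\cL^*W)W^{-1/2}$, where $\cL^*$ is the
generator in the Heisenberg picture. The term $\Omega$ contributes
nothing. The dissipator gives
\[
\kappa(e^u-1)\big[\nb-(\nu e^{-u}-\nb)N\big]
\le\kappa(e^u-1)\big[\nb-(1-\theta)N\big].
\]
In a unit vector, the two driving terms give at most
$4F\sinh(u/2)\langle N\rangle^{1/2}$ and
$|\mu|\sinh(u)\,(2\langle N\rangle+1)$. Both $2\sinh(u/2)$ and
$\sinh u$ are at most $e^u-1$. Using also
$2F\langle N\rangle^{1/2}\le\kappa\eta\langle N\rangle/4+4F^2/(\kappa\eta)$,
we find
\[
\cL^*W\le\frac{\kappa\eta}4(e^u-1)(E-N)W,\qquad
E=\frac{4\nu}\eta+\frac{16F^2}{\eta^2\kappa^2}.
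\]
By convexity, $u(E-N)e^{uN}\le e^{uE}-e^{uN}$. Therefore
\begin{equation}\label{drift}
\cL^*W\le\gamma(M-W),\qquad
\gamma=\frac{\kappa\eta}4\,\frac{e^u-1}u\ge\frac{\kappa\eta}4 .
\end{equation}

The evolution is constructed by truncation; see \cite{GMR} for a
general theory based on moment bounds. Let $\cL_d$ be the generator
obtained by compressing $H$, $a$ and $a^\dagger$ to the levels $N<d$.
This only removes from $\cL^*W$ the positive contribution of the jump
from $d-1$ to $d$, so (\ref{drift}) holds for $\cL_d$. If $d'>d$ and
$\rho$ is supported on $N<d$, then $(\cL_{d'}-\cL_d)\rho$ involves only
the levels $N\ge d-2$. Its trace norm is at most
$d\,e^{-ud/2}(\Tr\rho W)^{1/2}$ times a factor independent of $d$ and
$d'$. By Duhamel's formula, the truncated evolutions converge on
states of finite support, locally uniformly in time. The limits extend
to completely positive, trace preserving maps which obey the
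composition law and
\begin{equation}\label{mom}
\Tr(\Phi_{t,r}\rho)W\le e^{-\gamma(t-r)}\Tr\rho W
+\big(1-e^{-\gamma(t-r)}\big)M .
\end{equation}
The uniform moment bound allows passage to the limit in (\ref{mild}),
with $H_0=\Omega(N,t)$. It does so first for initial states of finite
support, and then for all states with $\Tr\rho W<\infty$. We have thus
obtained the third result.

\medskip\noindent
3) {\em Every oscillator of the form (\ref{ham}) satisfies
(\ref{rate}) with a rate}
\begin{equation}\label{gap}
\Gamma\ge c\,\kappa\exp\Big[-\frac{CF^2}{\kappa^2(\nb+1)}\Big],
\end{equation}
{\em where the constants depend only on $\eta$. In particular, they do
not depend on the anharmonicity $\Omega$ or on the temperature.}

\subsection{A bistable oscillator attaining the bound}

By Jensen's inequality, confinement for $\theta=1/2$ implies
confinement at the same level for every smaller $\theta$. It is
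therefore enough to take $\theta=1/2$. Let $\alpha>0$, and let
$b=\alpha^2/\nu\ge24$ be large. Define $\chi(x)$ to be $0$ for
$x\le\alpha^2/9$, $1$ for $x\ge\alpha^2/4$, and linear in between. We
consider
\begin{equation}\label{ex}
H=\frac{i\kappa\alpha}2\big[a^\dagger\chi(N)-\chi(N)a\big].
\end{equation}
This is of the form (\ref{ham}) with $\eta=1$ and $F=\kappa\alpha/2$.
The drive is switched off near the origin and is resonant far from it.

Let $\tau_0$ be the thermal state of occupation $\nb$, and let
$\tau_\alpha=D(\alpha)\tau_0D(\alpha)^\dagger$. These states are
stationary for $\chi\equiv0$ and $\chi\equiv1$, respectively. The
generating function
\[
\Tr\tau_\alpha y^N=\frac1{1+\nb(1-y)}
\exp\Big[-\frac{\alpha^2(1-y)}{1+\nb(1-y)}\Big],
\]
taken at $y=e^{1/2\nu}$, shows that both are confined at level
$4(\nu+\alpha^2)$. By (\ref{mom}), so are the solutions $\rho(t)$ and
$\sigma(t)$ starting from them. Let $P$ project onto $N\le\alpha^2/3$.
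Markov's inequality with $y=1-1/(2\nu)$ gives
$\Tr P\tau_\alpha\le e^{-b/10}$. Since also
$\Tr(1-P)\tau_0\le e^{-b/3}$, we have
$\|\tau_0-\tau_\alpha\|_1\ge2-4e^{-b/10}$.

Both states are almost stationary. The populations $P_n$ of $\tau_0$
satisfy $P_n-P_{n+1}=P_n/\nu$, so the Schwarz inequality gives
\[
\|\cL\tau_0\|_1\le\frac{\kappa\alpha}\nu
\sum_{n\ge\alpha^2/9}\sqrt{n+1}\,P_n\le\kappa\sqrt b\,e^{-b/18}.
\]
For the second state,
$\cL\tau_\alpha=\frac12\kappa\alpha[K-K^\dagger,\tau_\alpha]$, where
$K=[1-\chi(N)]a$. We have $K=PKP$ and $\|K\|\le\alpha$.

a) For $\nb\le1$ we simply use
$\|[K,\tau_\alpha]\|_1\le2\alpha(\Tr P\tau_\alpha)^{1/2}$.

b) For $\nb\ge1$ put $Z=[K,(a^\dagger-\alpha)(a-\alpha)]
=K-\alpha[K,a+a^\dagger]$. The slope of $\chi$ is at most $8/\alpha^2$,
so $[K,a]$ and $[K,a^\dagger]$ are bounded by an absolute constant.
Hence $\|Z\|\le C\alpha$, and $Z=PZP$. In the eigenbasis of
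$\tau_\alpha$ one checks that
\[
[K,\tau_\alpha]=-\ln(1+1/\nb)\int_0^1\tau_\alpha^vZ\tau_\alpha^{1-v}dv .
\]
One of the two exponents is at least $1/2$. H\"older's inequality
therefore bounds the trace norm of the integrand by
$\|Z\|\,\|P\sqrt{\tau_\alpha}\|_2$. The prefactor is at most $2/\nu$.

In both cases $\|\cL\tau_\alpha\|_1\le C\kappa b\,e^{-b/20}$. Now apply
(\ref{der}) with the trace norm to $\rho(t)-\tau_0$, whose equation
has the additional source term $\cL\tau_0$. This gives
$\|\rho(t)-\tau_0\|_1\le t\|\cL\tau_0\|_1$, and similarly for
$\sigma(t)-\tau_\alpha$. Consequently
\[
\|\rho(t)-\sigma(t)\|_1\ge2-4e^{-b/10}-C\kappa t\,b\,e^{-b/20}\ge1
\qquad\text{for }\kappa t\le e^{b/25},
\]
once $b$ exceeds an absolute constant. Given $E\ge C\nu$, we choose
$\alpha^2=E/5$. Then $4(\nu+\alpha^2)\le E$, and the lower bound in
(\ref{law}) follows. Since $b=4F^2/(\kappa^2\nu)$, the example also
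shows that the exponent in (\ref{gap}) is optimal for the class
(\ref{ham}), up to a constant factor.

These results also apply in the finite-dimensional setting of
\cite{WMT}. Take $\nb=0$, and restrict the jump operator $a$ and the
Hamiltonian to the first $d$ levels. All states are then confined at
level $d$. By (\ref{main}), applied to the normalized positive and
negative parts of a difference of states, every trace distance is
halved within a time $\kappa^{-1}e^{Cd}$, for every Hamiltonian.
Conversely, compress (\ref{ex}) and $\tau_\alpha$ to these levels, with
$\alpha^2=d/5$. The Poisson tail of $\tau_\alpha$ adds errors of order
$\kappa d\,e^{-cd}$ to the estimates above. So for large $d$ a time
$\kappa^{-1}e^{cd}$ is necessary.

\section{Conclusions}

For a quadratic Hamiltonian, the loss of memory of the damped
oscillator can be read from the explicit solution of the master
equation. We have shown that it is a property of the dissipator, and
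holds for every Hamiltonian as long as the motion stays confined. The
longest relaxation time compatible with confinement to $E$ quanta obeys
the Arrhenius law (\ref{law}). At zero temperature it is exponential in
the number of quanta. At high temperature it is exponential in the
ratio of the energy to the thermal energy, with constants which remain
bounded in the classical regime. For coherently driven anharmonic
oscillators the confinement was derived from the friction, and the
relaxation is exponential with the rate (\ref{gap}). The same
estimates limit the lifetime of a bit stored in one linearly damped
mode by Hamiltonian control.

We have not determined the best constant in (\ref{law}), and the one
given by the proof is large. For Hamiltonians outside the class
(\ref{ham}), such as a parametric drive above threshold, the
confinement has to be verified separately. Both arguments of Sec.~3
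rely on there being a single mode, and the corresponding law for
several modes is not settled here.

\end{document}
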